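# Large primes in fields of moduli and the genus of quasiplatonic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ramification of large primes in the field of moduli of a three point cover. Let $G$ be the monodromy group and $n$ the degree of the field of moduli. We show that the inertia groups at two distinct primes commute as soon as both primes exceed a constant times $n\log|G|$. As an application, we answer a recent question on quasiplatonic curves in every degree $n\geq 3$: the least genus of such a curve with a given field of moduli is not bounded by a polynomial in the discriminant. It can be exponential in a power of the discriminant.

## Introduction

Let $f:Y\to\mathbb P^1$ be a connected cover over $\bar{\mathbb Q}$, unramified outside $0,1,\infty$, with monodromy group $G$ and field of moduli $K$. We would like to know how large $G$ has to be, given $K$.

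The case of Galois covers is of particular interest. A curve of genus $g\geq2$ is *quasiplatonic* if the quotient map by its automorphism group is a three point cover. González-Diez and Jaikin-Zapirain [5] proved that the absolute Galois group acts faithfully on these curves. By a recent theorem of Buonerba ([4], Theorem 11.2), every number field $K$ is the field of moduli of one of them, even of a Hurwitz curve. Write $g_{qp}(K)$ for the least genus of a quasiplatonic curve with field of moduli $K$, and $D_K$ for the discriminant. The following is asked in [12], §8, Question (2).

> *For fixed degree $n=[K:\mathbb Q]$, is $g_{qp}(K)$ bounded by a polynomial in $|D_K|$?*

The construction of [12] does not give such a bound. In the other direction, Beckmann [2] showed that a prime $p$ which ramifies in $K$ divides $|G|$. This gives only $p\leq 84(g-1)$.

Finer results on a single prime come from stable reduction. Raynaud [11] gave a criterion for good reduction of Galois covers when $p^2\nmid|G|$, and Obus [10] extended it to cyclic $p$-Sylow subgroups. Wewers [16] showed that $p$ is at most tamely ramified when $p^2\nmid |G|$. None of these results excludes a polynomial bound. The obstruction found here involves two primes at once.

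### Results

Our main result, the Commutation Theorem, says the following. Let $n=[K:\mathbb Q]$, and let $p\neq q$ be primes larger than $c\,n\log|G|$, where $c$ is an absolute constant. Then, in the Galois group of the normal closure of $K$, *every inertia group at $p$ commutes with every inertia group at $q$.*

For instance, suppose that $n\geq3$ and $D_K$ is squarefree. Then $g_{qp}(K)$ is at least exponential in the second largest prime factor of $D_K$. For every $n\geq 3$, we give infinitely many explicit fields of degree $n$ with
$$
g_{qp}(K)\;\geq\;\exp\bigl(c(n)\,|D_K|^{1/(3n-3)}\bigr),\qquad c(n)>0 .
$$
We also show that every polynomial bound fails for the fields defined by almost all monic integer polynomials of degree $n$. So the answer to the question is no for all $n\geq3$. Our method says nothing about abelian fields, and the case $n=2$ remains open.

The idea is as follows. Cut the monodromy group into layers, each a power of a simple group. A layer has a characteristic $\ell$, and its automorphism group has a faithful representation over $\mathbb F_\ell$ of logarithmic dimension. Here we use the classification of finite simple groups. If $p\neq\ell$ is larger than this dimension, the cover defined by the representation has good reduction at $p$. Hence inertia at $p$ acts trivially modulo a subgroup $H_p$ built from layers of characteristic $p$. Group theory then shows that $H_p$ and $H_q$ commute.

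The Sylow subgroups which occur need not be cyclic, so [11] and [10] do not apply. We prove the version of Raynaud's criterion that we need in Section 2.

### Notation

We put $U=\mathbb P^1-\{0,1,\infty\}$, $\pi=\pi_1(U_{\bar{\mathbb Q}})$, $\Pi=\pi_1(U_{\mathbb Q})$ and $G_{\mathbb Q}=\Pi/\pi$. The normal closure of a number field $K$ is $\tilde K$. The letters $c_0,c_1,c_2$ denote positive absolute constants.

Given a prime $p$, we put $k=\bar{\mathbb F}_p$, $W=W(k)$ and $F=W[1/p]$. Valuations are normalized by $v(p)=1$. We fix compatible powers $p^r\in\bar F$ for $r\in\mathbb Z_{(p)}$. The fields $F_e=F(p^{1/e})$, $p\nmid e$, are the finite tame extensions of $F$, and $F^t$ is their union.

## 1 Three point covers

This section collects standard facts on the Galois action, on specialization and on ramification.

### 1.1 The Galois action

We call a finite quotient $H=\pi/N$ *stable* if $N$ is normal in $\Pi$. Then $\Pi$ acts on $H$ by conjugation, and we obtain a homomorphism $G_{\mathbb Q}\to\operatorname{Out}(H)$.

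**Lemma 1.1.1.** *Let $f$ be a three point cover with monodromy group $G$ and field of moduli $K$ of degree $n$. There is a stable quotient $H$ with $|H|\leq|G|^n$ such that the kernel of $G_{\mathbb Q}\to \operatorname{Out}(H)$ fixes $\tilde K$.*

*Proof.* The $n$ conjugates of $f$ correspond to $n$ conjugacy classes of open subgroups of $\pi$. Let $N$ be the intersection of all these subgroups. Then $H=\pi/N$ is stable and embeds into $G^n$. An inner automorphism of $H$ fixes each of the $n$ classes. ∎

### 1.2 Good reduction

Fix an embedding $\bar{\mathbb Q}\subset\bar F$. The image of $\operatorname{Gal}(\bar F/F)$ in $G_{\mathbb Q}$ is an inertia group $I$ at $p$, and every inertia group at $p$ arises in this way. Consider the natural map
$$\operatorname{sp}:\pi_1(U_F)\to\pi_1(U_W).$$
By Grothendieck's specialization theory ([7], Exposé XIII), its restriction to $\pi$ is surjective. Moreover, $\pi_1(U_W)$ does not change if $W$ is replaced by the ring of integers of a finite extension of $F$. Put $S=\pi\cap\ker(\operatorname{sp})$. A Galois cover has *good reduction* if $S$ maps trivially to its group.

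**Lemma 1.2.1.**

*(i) Every $\sigma\in I$ has a lift to $\Pi$ which acts trivially on $\pi/S$.*

*(ii) Let $N'\subset N$ be open normal subgroups of $\pi$ with $p\nmid[N:N']$. If $S\subset N$ then $S\subset N'$.*

*Proof.* For (i), choose the lift in $\ker(\operatorname{sp})$. In (ii), the cover given by $N$ extends to $U_W$. By Abhyankar's Lemma, the extension is the complement of an étale divisor in a smooth proper $W$-curve. Galois covers of its geometric generic fiber of order prime to $p$ extend as well, by [7], Exposé XIII, §2. ∎

### 1.3 Breaks

Let $L$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. We assume that its absolute ramification index $e_L$ is prime to $p$.

We divide the upper numbering of the ramification groups by $e_L$. The *breaks* of a complex Galois representation with finite image are then invariant under tame extensions of $L$. If $A$ is the étale $L$-algebra of a torsor under a finite group $G$, let $\beta(A)$ be the average of the $|G|$ breaks of the associated regular representation.

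We need three facts.

**(B1)** We have $\ \beta(A)\leq v(\operatorname{disc}\mathcal O_A)/|G|<\beta(A)+1/e_L$.

**(B2)** Suppose $\zeta_p\in L$. If $0<v(g)<p/(p-1)$ and $v(g)\in\mathbb Z_{(p)}^\times$, then the Kummer character of $(1+g)^{1/p}$ has break $p/(p-1)-v(g)$.

**(B3)** If $\chi$ is a character and $\chi^p$ has break $u>1/(p-1)$, then $\chi$ has break $u+1$.

The first is the conductor–discriminant formula ([13], Chapter VI), and the second is the usual computation for Kummer extensions. For the third, see [9]. It reflects the fact that the $p$th power map is an isomorphism from the units of level $u$ onto those of level $u+1$.

## 2 A criterion for good reduction

The aim of this section is Proposition 2.1.1. In Section 2.2 we attach a leading coefficient to each wild character at the generic point of the special fiber. In Section 2.3 we show that the product of these coefficients has no poles. The argument is an elementary analogue, in mixed characteristic, of the semicontinuity theorem of Deligne and Laumon [8]. In Section 2.4 we conclude that all wild characters come from the constant field.

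### 2.1 Statement of the criterion

Let $\ell\neq p$ be a prime and $1\leq d\leq p-2$.

**Proposition 2.1.1.** *Every continuous homomorphism $\rho:\pi_1(U_F)\to \mathrm{GL}_d(\mathbb F_\ell)$ is trivial on $S$.*

We deduce this from a statement on proper curves.

**Proposition 2.1.2.** *Let $X$ be a smooth projective $W$-curve with connected fibers, and let $\rho:\pi_1(X_F)\to\mathrm{GL}_d(\mathbb F_\ell)$ be continuous. After a finite extension of $F$, the representation $\rho$ is unramified at the generic point of the special fiber.*

*Proof that 2.1.2 implies 2.1.1.* Let $\gamma$ be the image under $\rho$ of a generator of inertia at $0$, $1$ or $\infty$, and let $\gamma_p$ be its $p$-part. The $p$-adic cyclotomic character of $F$ is surjective, so $\gamma_p$ is conjugate to all its powers with exponent prime to $p$. If $\gamma_p\neq1$, it therefore has at least $p-1$ distinct eigenvalues. This is impossible.

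So the three elements $\gamma$ have order dividing an integer $t$ prime to $p$. The pullback of $\rho$ along the map $x^t$ on the Fermat curve $X:x^t+y^t=1$ extends to $X_F$. This map is étale over $U_W$. By Proposition 2.1.2 and purity of the branch locus, $\rho$ extends to $U$ over the ring of integers of a finite extension of $F$. ∎

For the rest of this section, $X$ and $\rho$ are as in Proposition 2.1.2.

### 2.2 Wild characters

Let $E$ be the completion of $F(X)$ at the generic point of the special fiber. Let $P\subset\operatorname{Gal}(\bar E/E)$ be the wild inertia group. Since $d<p$, the $p$-group $\rho(P)$ is diagonalizable over $\bar{\mathbb F}_\ell$. The group $\operatorname{Gal}(\bar E/E)$ permutes its eigencharacters, of which there are at most $d$.

Put $m=(p-1)!$ and $F'=F_m$, so that $\zeta_p\in F'$. Let $E'$ be the compositum of $EF'$ and the field cut out by this permutation action. Then $E'/E$ is Galois of degree prime to $p$. Its inertia group is cyclic of order $m$, and we choose a generator $\tau$. The residue field of $E'$ is the function field of a smooth projective curve $Z$, which is Galois over $X_k$ of degree prime to $p$.

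We consider three groups of complex characters of $P$.

* $\mathcal X_\rho$ is the character group of $\rho(P)$.
* $\mathcal X_0$ is generated by the pullbacks of the characters of $p$-power order of $\operatorname{Gal}(\bar F/F_e)$, for $e\leq p-2$.
* $\mathcal X=\mathcal X_\rho\cdot\mathcal X_0$.

The group $\mathcal X_0$ is divisible, because the fields $F_e$ have cohomological dimension one.

The group $\operatorname{Gal}(\bar E/E')$ fixes $\mathcal X$, and its quotient by $P$ has $p$-cohomological dimension at most one. Hence every $\chi\in\mathcal X$ extends to a character $\tilde\chi$ of $\operatorname{Gal}(\bar E/E')$ of the same order.

Finally, $\mathcal X$ is generated by characters which are fixed by $\tau^e$ for some $e\leq p-2$. So $\mathcal X$ is killed by $\Psi(\tau)$, where
$$\Psi(t)=\prod_{e=1}^{p-2}(t^e-1).$$

For $u\in E'^\times$, let $\kappa(u)$ be the restriction to $P$ of the Kummer character of $u^{1/p}$. Put
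$$\mathcal R=\Bigl\{\frac p{p-1}-\frac je\;:\;1\leq j\leq e\leq p-2\Bigr\}.$$
The elements of $\mathcal R$ are units of $\mathbb Z_{(p)}$ and lie strictly between $0$ and $1$.

**Lemma 2.2.1.**

*(i) Every $\eta\in\mathcal X$ of order $p$ is of the form $\kappa(1+g)$, with $g\in E'$ and $v(g)\in\mathcal R$.*

*(ii) For $r\in\mathcal R$ and $c\in k^\times$, there is $g\in F'$ such that $g/p^r$ reduces to $c$ and $\kappa(1+g)\in\mathcal X_0$.*

*Proof.* Write $\tau(p^r)=\theta(r)p^r$. Then $\theta$ is a faithful character of $\frac1m\mathbb Z/\mathbb Z$. The automorphism $\tau$ acts on $\mu_p$ through $\omega=\theta(1/(p-1))\in\mathbb Z_p^\times$, which has order $p-1$. Under Kummer theory, the action of $\tau$ on characters corresponds to the operator $\tau_*=\omega^{-1}\tau$. This operator acts on $E'^\times/E'^{\times p}$ and on the $\mathbb Z_p$-module $U^1$ of principal units.

Since $\tau_*^m=1$ and $p\nmid m$, the kernel of $\Psi(\tau_*)$ is cut out by an idempotent. Therefore $\eta$ comes from a class in $E'^\times/E'^{\times p}$ killed by $\Psi(\tau_*)$. On $E'^\times/U^1E'^{\times p}$, the operator $\tau_*$ is the scalar $\omega^{-1}$, so $\Psi(\tau_*)$ is invertible there. It follows that the class is represented by some $1+g\in U^1$ killed by $\Psi(\tau_*)$.

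Put $s=p/(p-1)-v(g)$. We have $s>0$, for otherwise the Kummer extension would be unramified. The operator $\tau_*$ multiplies the leading term of $g$ by $\theta(-s)$. Hence $\theta(-s)$ is a root of $\Psi$, and $s$ has denominator $e\leq p-2$. Since $s<p/(p-1)<1+1/e$, we get $s\leq1$. This proves (i).

For (ii), write $r=p/(p-1)-j/e$ and lift $c$ to $W$. Average the principal unit $1+cp^r$ over the group generated by $\tau_*^e$. This does not change its leading term. The resulting Kummer character of $\operatorname{Gal}(\bar F/F')$ is invariant under $\operatorname{Gal}(F'/F_e)$, a group of order prime to $p$. So it descends to $F_e$. ∎

In the situation of (i), put $r(\eta)=v(g)$, and let $a(\eta)\in k(Z)^\times$ be the reduction of $g/p^{v(g)}$. We call $a(\eta)$ the *leading coefficient*.

If $v(g)\in\mathcal R$, then $(1+g)^{1/p}-1$ has valuation $v(g)/p\notin\mathbb Z_{(p)}$, and so $\kappa(1+g)\neq1$. Applying this to quotients of units, we see that $r(\eta)$ and $a(\eta)$ do not depend on the choice of $g$. We also obtain the following rules, for $\eta,\eta'\in\mathcal X$ of order $p$.

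**(L1)** If $r(\eta)<r(\eta')$, then $\eta\eta'$ has the same invariants as $\eta$.

**(L2)** If $r(\eta)=r(\eta')$ and $a(\eta)+a(\eta')\neq0$, then $\eta\eta'$ has invariants $r(\eta)$ and $a(\eta)+a(\eta')$.

**(L3)** If $r(\eta)=r(\eta')$ and $a(\eta)+a(\eta')=0$, then either $\eta\eta'=1$ or $r(\eta\eta')>r(\eta)$.

For $\chi\in\mathcal X$ of order $p^i>1$, put $\eta=\chi^{p^{i-1}}$ and define
$$a(\chi)=a(\eta),\qquad b(\chi)=i-1+\frac p{p-1}-r(\eta).$$

### 2.3 The product of the leading coefficients

**Proposition 2.3.1.** *Let $A$ be a finite group with $\mathcal X_\rho\subset A\subset\mathcal X$. Then the function*
$$\Phi_A=\prod_{1\neq\chi\in A}a(\chi)\ \in k(Z)^\times$$
*is constant.*

*Proof.* Choose characters of $\operatorname{Gal}(\bar F/F')$ which restrict to generators of $A\cap\mathcal X_0$. Together with $\rho$, they define an étale torsor $Y\to X_{F'}$ under a finite group $G$. The image of $P$ in $G$ is abelian, with character group $A$.

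As a representation of $\operatorname{Gal}(\bar E/E')$, the regular representation of $G$ therefore decomposes as
$$\mathbb C[G]=\bigoplus_{\chi\in A}\tilde\chi\otimes V_\chi. \tag{1}$$
Here each $V_\chi$ is tame, of dimension $|G|/|A|$. If $\chi$ has order $p^i>1$, then $\tilde\chi^{p^{i-1}}$ is the product of a tame character and the Kummer character of a unit $1+g_\chi$ as in Lemma 2.2.1 (i). Put
$$b=|A|^{-1}\sum_{\chi\neq1}b(\chi).$$

Let $z\in Z(k)$, with image $\bar x\in X(k)$ and ramification index $e_z$. We will show that $\operatorname{ord}_z\Phi_A\geq0$, by estimating the ramification of certain fibers of $Y$ from both sides.

*The generic point.* Let $T$ be an étale coordinate on $X$ at $\bar x$, vanishing at $\bar x$. Put $E_h=E(T^{1/p^h})$, and let $E_\infty$ be the completion of the union of these fields. Then $p$ is a uniformizer of $E_\infty$, and the residue field is perfect.

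By (B2) and (B3), the character $\tilde\chi$ has break $b(\chi)$ over $E_\infty E'$. By (1), the fiber of $Y$ over $E_\infty F'$ has average break $b$.

This fiber is a product of fields, each given by an unramified extension followed by an Eisenstein polynomial. By Krasner's Lemma, the same holds over $E_hF'$ for some $h\geq1$. We fix such an $h$.

Let $F''/F'$ be finite and tame. The fiber over $E_hF''$ still has separable residue extensions. So its ring of integers is compatible with base change to $E_\infty F''$. By (B1), its discriminant has valuation less than $|G|(b+1/e_{F''})$.

*The upper bound.* For $M$ prime to $p$, put $\delta=p^h/M$. Let $x_M\in X(F_M)$ be the point which reduces to $\bar x$ and has $T(x_M)=p^{\delta}$.

Take $F''\supset F_MF'$, and consider the two-dimensional regular local ring
$$R=\mathcal O_{X,\bar x}[T^{1/p^h}]\otimes_W\mathcal O_{F''}.$$
Its normalization $B$ in the pullback of $Y$ is Cohen–Macaulay, hence free over $R$. Moreover, $B$ is étale over $R[1/p]$. So its discriminant is a unit times a power of a uniformizer of $F''$. The valuation of this power is the one estimated in the previous step.

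The substitution $T^{1/p^h}\mapsto p^{1/M}$ defines a homomorphism $R\to\mathcal O_{F''}$ which lifts $x_M$. It turns $B$ into an order in the algebra of the fiber $Y_{x_M}$. By (B1), we get $\beta(Y_{x_M})<b+1/e_{F''}$. Since $F''$ may be arbitrarily large,
$$\beta(Y_{x_M})\leq b. \tag{2}$$

*The lower bound.* Let $\xi$ be the point of the Berkovich curve $X_{F'}^{\rm an}$ given by the special fiber. Finite étale covers of the germ of an analytic space at a point correspond to finite étale algebras over its completed residue field ([3], Theorem 3.4.1). Thus $E'/EF'$ extends to a Galois cover $\Omega'\to\Omega$ of a neighborhood of $\xi$, with a unique point $\xi'$ above $\xi$.

We approximate each $g_\chi$ by an analytic function, without changing its Kummer class or its leading term. After shrinking $\Omega$, the representations in (1) and the relations between them extend to local systems on $\Omega'$.

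The point $z$ corresponds to a branch at $\xi'$. For large $M$, the point $x_M$ has a preimage $x'_M$ on this branch, and $x'_M\to\xi'$. This preimage is $F^t$-rational, because the cover is Galois of degree prime to $p$. The slope formula ([1], Theorem 5.15) gives, for large $M$,
$$v\bigl(g_\chi(x_M')\bigr)=v(g_\chi)+\delta\cdot\frac{\operatorname{ord}_za(\chi)}{e_z}. \tag{3}$$
This is a unit of $\mathbb Z_{(p)}$, since $\delta\in p\mathbb Z_{(p)}$.

Consider a local system which is tame at $\xi'$. We claim that its breaks at $x'_M$ tend to zero. After a tame extension of constants, it is split by a monic polynomial whose coefficients are integral at $\xi'$ and whose discriminant is a unit there. The valuations of the coefficients and of the discriminant are continuous. Rescaling the roots, we see that the valuation of the discriminant of the fiber at $x'_M$ tends to zero. This proves the claim.

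So for large $M$ the tame factors do not affect the breaks of the summands of (1) with $\chi\neq1$. By (3), (B2) and (B3), all breaks of $\tilde\chi\otimes V_\chi$ at $x'_M$ are equal to $b(\chi)-\delta\operatorname{ord}_za(\chi)/e_z$. The breaks of the summand with $\chi=1$ are nonnegative. Therefore
$$\beta(Y_{x_M})\geq b-\frac{\delta}{e_z|A|}\operatorname{ord}_z\Phi_A .$$

Comparing with (2), we get $\operatorname{ord}_z\Phi_A\geq0$. Since $z$ is arbitrary and $Z$ is projective, $\Phi_A$ is constant. ∎

### 2.4 Proof of Proposition 2.1.2

**Lemma 2.4.1.** *For every $\eta\in\mathcal X$ of order $p$, the function $a(\eta)$ is constant.*

*Proof.* Suppose not. Let $A$ be generated by $\mathcal X_\rho$ and $\eta$. Choose $z\in Z(k)$ at which all $a(\chi)$, $1\neq\chi\in A$, are regular and nonzero. Put $c=-a(\eta)(z)$. Avoiding finitely many more points, we may assume that none of the functions $a(\chi)$ is a constant in $\mathbb F_p\,c$.

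By Lemma 2.2.1 (ii), there is $\psi\in\mathcal X_0$ of order $p$ with $r(\psi)=r(\eta)$ and $a(\psi)=c$. Let $A'$ be generated by $A$ and $\psi$.

If $\chi\in A$ has order at least $p^2$, then $a(\chi\psi^j)=a(\chi)$ by definition. If $\chi^p=1$ and $j\in\mathbb F_p^\times$, then $a(\chi\psi^j)$ is one of $a(\chi)$, $jc$ and $a(\chi)+jc$, by (L1) and (L2).

So all factors of $\Phi_{A'}$ are regular at $z$. The factor $a(\eta\psi)=a(\eta)+c$ vanishes there. This contradicts Proposition 2.3.1. ∎

We claim that $\mathcal X=\mathcal X_0$. The divisible group $\mathcal X_0$ is a direct factor of $\mathcal X$. So if the claim fails, there is a character $\eta\in\mathcal X-\mathcal X_0$ of order $p$. Choose one with $r(\eta)$ maximal.

By Lemmas 2.4.1 and 2.2.1 (ii), there is $\psi\in\mathcal X_0$ of order $p$ with $r(\psi)=r(\eta)$ and $a(\psi)=-a(\eta)$. By (L3), the character $\eta\psi$ contradicts the choice of $\eta$. This proves the claim.

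It follows that all characters of $\rho(P)$ become trivial after a finite extension of $F$. Then $\rho$ is tame at the generic point of the special fiber. By Abhyankar's Lemma, it becomes unramified after a further extension. ∎

## 3 The Commutation Theorem

### 3.1 Statement of the main result

**Theorem 3.1.1.** *There is a constant $c_1$ with the following property. Let $H$ be a stable quotient of $\pi$, and let $p\neq q$ be primes larger than $c_1\log|H|$. Let $I_p,I_q\subset G_{\mathbb Q}$ be any inertia groups at $p$ and $q$. Then the images of $I_p$ and $I_q$ in $\operatorname{Out}(H)$ commute elementwise.*

Together with Lemma 1.1.1, this gives the statement of the introduction.

**Corollary 3.1.2.** *Let $f$ be a three point cover with monodromy group $G$ and field of moduli $K$ of degree $n$. If $p\neq q$ are primes larger than $c_1n\log|G|$, then every inertia group at $p$ in $\operatorname{Gal}(\tilde K/\mathbb Q)$ commutes with every inertia group at $q$.*

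The group theory is done in Section 3.2, and the theorem is proved in Section 3.3.

### 3.2 Layers

We assign a *characteristic* to each finite simple group $T$. It is $\ell$ if $T\cong\mathbb Z/\ell$, a defining characteristic if $T$ is of Lie type, and $2$ otherwise. A *layer* is a direct power $T^j$, and it has the characteristic of $T$. The next lemma contains all that we use from the classification.

**Lemma 3.2.1.** *There is a constant $c_0\geq2$ such that the following holds.*

*(i) If $T$ is nonabelian simple, then $\operatorname{Out}(T)$ and the Schur multiplier of $T$ have order at most $c_0\log|T|$.*

*(ii) If $L$ is a layer of characteristic $\ell$, then $\operatorname{Aut}(L)$ embeds into $\mathrm{GL}_d(\mathbb F_\ell)$ with $d\leq c_0\log|L|$.*

*Proof.* Part (i) follows from the known orders of these groups, see [6], §2.5, §5.2 and §6.1.

Part (ii) is clear if $L$ is abelian. Otherwise $\operatorname{Aut}(T^j)=\operatorname{Aut}(T)\wr S_j$, so we may assume $j=1$. We may also ignore finitely many groups $T$. For alternating groups, use the permutation representation.

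Let $T$ be of Lie type. A subgroup of index at most two in $\operatorname{Aut}(T)$ acts faithfully and semilinearly on the Lie algebra of the adjoint group over its finite field of definition. (Only the exceptional graph automorphisms have to be omitted.) This Lie algebra has dimension $O(\log|T|)$ over $\mathbb F_\ell$. Now induce to $\operatorname{Aut}(T)$. ∎

Let $H$ be a finite group. Fix a series of characteristic subgroups of $H$ whose factors $L_1,\ldots,L_t$ are layers. For a prime $p$, let $C_p\subset H$ be the intersection of the centralizers of those $L_i$ whose characteristic is different from $p$. Let $H_p$ be the subgroup generated by the elements of $p$-power order of $C_p$. Both subgroups are characteristic, and $[C_p:H_p]$ is prime to $p$.

**Proposition 3.2.2.** *Let $p\neq q$ be primes larger than $c_0\log|H|$. Then $H_p$ and $H_q$ commute elementwise, and $H_p\cap H_q$ has order prime to $pq$.*

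*Proof.* Let $O$ be the largest normal $p$-subgroup of $H_p$, and put $\bar H=H_p/O$. Let $R$ be the solvable radical of $\bar H$, and $R_1$ the Fitting subgroup of $R$. The order of $R_1$ is prime to $p$.

The given series of $H$ induces a series of $R_1$. Its nontrivial factors come from abelian layers of characteristic different from $p$, so $\bar H$ centralizes them. By coprime action, every element of $p$-power order of $\bar H$ centralizes $R_1$. These elements generate $\bar H$, so $R_1$ is central. The Fitting subgroup of a solvable group contains its centralizer. Hence $R=R_1$ is central in $\bar H$, of order prime to $p$.

The socle $\Sigma$ of $\bar H/R$ is a product of nonabelian simple groups, and $(\bar H/R)/\Sigma$ embeds into $\operatorname{Out}(\Sigma)$. The number of factors of $\Sigma$ is less than $p$. By Lemma 3.2.1 (i), the order of $\operatorname{Out}(\Sigma)$ is therefore prime to $p$. Since $\bar H$ has no nontrivial quotient of order prime to $p$, we get $\bar H/R=\Sigma$. For the same reason, $\bar H$ is perfect.

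So $R$ is a quotient of the Schur multiplier of $\Sigma$. By Lemma 3.2.1 (i), its order is prime to $q$. We conclude that *the solvable radical of $H_p$ has order prime to $q$, and is central modulo $O$.*

Put $J=H_p\cap H_q$. This group centralizes every layer $L_i$, so it is nilpotent. By what we just proved, $|J|$ is prime to $q$. By symmetry, it is also prime to $p$. Moreover, $[J,H_p]\subset J\cap O=1$, and likewise $[J,H_q]=1$.

The commutator map $H_p\times H_q\to J$ is therefore a homomorphism in each variable. It is trivial, because $H_p$ is generated by elements of $p$-power order and $p\nmid|J|$. ∎

**Corollary 3.2.3.** *Let $p,q$ be as above. Suppose that $\alpha\in\operatorname{Aut}(H)$ is trivial on $H/H_p$ and that $\alpha'\in\operatorname{Aut}(H)$ is trivial on $H/H_q$. Then $\alpha\alpha'=\alpha'\alpha$.*

*Proof.* For $y\in H_q$, the element $\alpha(y)y^{-1}$ lies in $J=H_p\cap H_q$, which is central in $H_q$. This defines a homomorphism $H_q\to J$. It is trivial, since $q\nmid|J|$. So $\alpha$ is the identity on $H_q$. In the same way, $\alpha'$ is the identity on $H_p$.

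For $x\in H$, write $\alpha(x)=ax$ and $\alpha'(x)=a'x$, with $a\in H_p$ and $a'\in H_q$. Then
$$\alpha\alpha'(x)=a'ax=aa'x=\alpha'\alpha(x).\qquad ∎$$

### 3.3 Proof of Theorem 3.1.1

We may assume $H\neq1$. Put $c_1=c_0+3$, so that $c_0\log|H|\leq p-2$. Let $S\subset\pi$ be the subgroup of Section 1.2, for an embedding which gives rise to $I_p$.

The group $\Pi$ acts on each layer $L_i$. Suppose that $L_i$ has characteristic $\ell\neq p$. By Lemma 3.2.1 (ii), this action gives a representation of $\pi_1(U_F)$ over $\mathbb F_\ell$ of dimension at most $p-2$. By Proposition 2.1.1, the group $S$ acts trivially on $L_i$.

So the image of $S$ in $H$ lies in $C_p$. By Lemma 1.2.1 (ii), it even lies in $H_p$. By Lemma 1.2.1 (i), each element of $I_p$ is represented by an automorphism of $H$ which is trivial on $H/H_p$.

The same holds for $q$, and the theorem follows from Corollary 3.2.3. ∎

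## 4 Applications to quasiplatonic curves

We now turn the Commutation Theorem into a lower bound for $g_{qp}(K)$. We apply this bound first to explicit fields and then to typical ones.

### 4.1 A lower bound for the genus

**Theorem 4.1.1.** *There is a constant $c_2$ with the following property. Let $K$ be a number field of degree $n$, and let $p<q$ be primes. Suppose that some inertia group at $p$ in $\operatorname{Gal}(\tilde K/\mathbb Q)$ does not commute with some inertia group at $q$. Then*
$$g_{qp}(K)\geq\exp\Bigl(\frac p{c_2\,n}\Bigr).$$

*Proof.* Let $Y$ be quasiplatonic of genus $g\geq2$, with field of moduli $K$. Put $G=\operatorname{Aut}(Y)$, so that $|G|\leq84(g-1)$. Let $f:Y\to Y/G\cong\mathbb P^1$ be the quotient map, normalized to be branched at $0,1,\infty$.

The curve $Y$ determines $f$ up to a permutation of the three branch points. Hence the field of moduli of $f$ is an extension of $K$ of degree at most $6$. Corollary 3.1.2 gives
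$$p\leq6c_1n\log\bigl(84(g-1)\bigr)\leq c_2\,n\log g,$$
for a suitable $c_2$. ∎

If all inertia groups at $p$ commute with all inertia groups at $q$, then the normal subgroups which they generate commute too. This makes the hypothesis easy to check.

**Corollary 4.1.2.** *Let $K$ have degree $n$, and suppose that one of the following holds.*

*(a) We have $n\geq5$, and $\operatorname{Gal}(\tilde K/\mathbb Q)$ is $A_n$ or $S_n$.*

*(b) We have $n\geq3$, and $D_K$ is squarefree.*

*Then at most one prime factor of $D_K$ exceeds $c_2\,n\log g_{qp}(K)$.*

*Proof.* In case (a), every nontrivial normal subgroup contains the nonabelian group $A_n$.

In case (b), every nontrivial inertia group is generated by a transposition. By Minkowski's theorem these transpositions generate the Galois group. This group is transitive, hence equal to $S_n$. So the inertia groups at any one ramified prime generate $S_n$. ∎

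### 4.2 Examples

**Theorem 4.2.1.** *For every $n\geq3$, there are a constant $c(n)>0$ and infinitely many number fields $K$ of degree $n$ such that*
$$g_{qp}(K)\geq\exp\bigl(c(n)\,|D_K|^{1/(3n-3)}\bigr).$$
*In particular, $g_{qp}(K)$ is not bounded by a polynomial in $|D_K|$ on the fields of degree $n$.*

*Proof.* Let $p>n$ be a prime, and choose a prime $q$ with $p<q<2p$. Let $K$ be generated by a root of
$$x^n+pq\,x+pq^2 .$$
This polynomial is Eisenstein at $p$. So $K$ has degree $n$, and an inertia group at $p$ is generated by an $n$-cycle.

At $q$, the Newton polygon shows that one root has valuation $1$ and the other $n-1$ roots have valuation $1/(n-1)$. So an inertia group at $q$ is generated by an $(n-1)$-cycle. For $n\geq3$, such a cycle does not commute with an $n$-cycle. By Theorem 4.1.1, we get $g_{qp}(K)\geq\exp(p/(c_2n))$.

The formula for the discriminant of a trinomial gives
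$$|D_K|\leq n^n\bigl((pq^2)^{n-1}+(pq)^n\bigr)\leq2n^n(2p)^{3n-3}.$$
This proves the inequality. Since $p$ divides $D_K$, we obtain infinitely many fields. ∎

Growth faster than any polynomial is in fact the typical behavior.

**Theorem 4.2.2.** *Fix $n\geq3$, and consider the monic polynomials $\phi\in\mathbb Z[x]$ of degree $n$ with coefficients in $[-B,B]$. As $B\to\infty$, a proportion tending to $1$ of them define a field $K$ with*
$$\log g_{qp}(K)\geq\frac{\exp\sqrt{\log B}}{c_2\,n}.$$
*In particular, for every fixed $C$, a proportion tending to $1$ satisfy $g_{qp}(K)>|D_K|^C$.*

*Proof.* By van der Waerden [15], almost all $\phi$ are irreducible with Galois group $S_n$.

Say that an odd prime $p$ is *simple* for $\phi$ if there are $a\in\mathbb Z$ and a separable $h\in\mathbb F_p[x]$ with
$$\phi\equiv(x-a)^2h\pmod p,\qquad h(a)\neq0,\qquad p^2\nmid\phi(a).$$
In this case the inertia groups at $p$ are generated by transpositions. The condition depends only on $\phi$ modulo $p^2$. Counting the pairs $(a \bmod p,\,h)$ and their lifts, we find that it has density $1/p+O_n(1/p^2)$.

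We use Turán's second moment method [14]. Let $\nu(\phi)$ be the number of simple primes between $\exp\sqrt{\log B}$ and $B^{1/8}$. Its mean is $\frac12\log\log B+O_n(1)$.

In our box, the conditions at two distinct primes $p,q$ are independent up to an error $O_n(p^2q^2/B)$. These errors add up to $O_n(B^{-1/4})$. So the variance of $\nu$ is $O_n(\log\log B)$. By Chebyshev's inequality, $\nu(\phi)\geq2$ for almost all $\phi$.

The transpositions of $S_n$ do not all commute, so Theorem 4.1.1 gives the first statement. The second follows because $|D_K|=O_n(B^{2n-2})$. ∎

**Remark 4.2.3.** Theorem 4.1.1 gives no information if $\tilde K/\mathbb Q$ is abelian, or if only one large prime ramifies in $K$. In particular, we do not know whether $g_{qp}(\mathbb Q(\sqrt p))$ is bounded by a power of $p$.
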